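# Competitive demand learning: a short proof and a missing hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Lee and Chen state that their competitive demand learning algorithm (CDL) converges to the Nash equilibrium of an $F$-firm pricing game with mean squared error $O(F^2t^{-1/2})$. We show that this statement is false as printed, because it lacks a stability hypothesis. With that hypothesis we give a short proof of the full rate, and of the accompanying revenue and regret bounds. The proof rests on one inequality that holds on every sample path. We prove the stability hypothesis for all four demand families in the original paper. The same proof needs no extra hypothesis on demand if one step of the algorithm is replaced by a gradient step.

## 1. Introduction

In CDL, firms take turns perturbing their prices, fit linear demand curves, and move to an equilibrium of the fitted game. The main theorem of Yang, Lee and Chen [1, Theorem 1] states that the posted prices $p_t$ approach the true equilibrium $p^*$ at the rate
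$$\mathbb E\|p_t-p^*\|^2=O(F^2t^{-1/2}).$$
Their Theorems 2 and 3 deduce a revenue difference of $O(F^2T^{3/4})$ and a regret of $O(F\sqrt T)$.

**Previous work.** The proof in [1], as laid out in its Section 3, uses a limit-point lemma, two contraction propositions and a uniqueness lemma for the fitted game. It then applies exponential tail bounds, combines the firms' bad events, and converts back to expectations. The details are in an electronic companion, which I have not seen. I know of no other proof for CDL.

CDL extends the monopoly algorithm of Besbes and Zeevi [2]. They obtain regret $\tilde O(\sqrt T)$ by a contraction argument, under the curvature condition $\lambda|\lambda''|<2(\lambda')^2$ on demand. Light and Wang [3] obtain mean squared error $\tilde O(T^{-1/2})$ for a related decentralized algorithm. They assume exponential moments and a stability condition, and they note that strong curvature can violate stability. Other algorithms achieve regret $\tilde O(\sqrt T)$ for linear demand [4] and for generalized linear demand with a known link [5].

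**What is new.**

1. *A counterexample.* The printed theorem cannot be proved, because it is false. In a quadratic duopoly satisfying all assumptions of [1], CDL cycles forever with positive probability, whatever its inputs (Section 4).
2. *A short proof.* For unmodified CDL we prove all three bounds under the stability property on which the argument of [1] relies (Section 3). The factor $F^2$ in the revenue difference improves to $\sqrt F$, and fourth moments replace exponential moments. Two side conditions appear: the stages must not grow too fast, and the regret bound needs the first-order condition at $p^*$. Neither can be dropped.
3. *Stability for the standard models.* We prove the stability property for the linear, exponential, logit and semi-log families of [1] (Section 5). For linear demand the main theorem holds exactly as printed.
4. *A repair under the original assumptions.* If the equilibrium computation is replaced by one suitably tuned gradient step, the same proof gives the claimed rate in every market allowed by [1].

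The simplification is to evaluate the estimation error *at the computed price*, and to use diagonal dominance only for the *exact* tangent game. The fitted game may then be singular or nonconcave, or have many solutions. No tail bound, good event or uniqueness result for the fitted game is needed. We use no result from [1].

## 2. Setting and theorem

Throughout, $\|\cdot\|$ is the maximum norm. For a random variable $X$, write $|X|_q=(\mathbb E|X|^q)^{1/q}$.

### The market

Feasible prices form a box $P=\prod_{i=1}^F[\ell_i,h_i]$ with $\ell_i\ge0$. Let $\Pi$ be the coordinatewise projection onto $P$. In period $t$, firm $i$ observes demand $\lambda_i(p_t)+\varepsilon_{it}$. Its revenue is $r_i(p)=p_i\lambda_i(p)$, and its marginal revenue is $g_i=\partial_ir_i$.

Assumption 1 of [1] consists of the following conditions.

- **(A1)** On $P$, $\lambda_i\ge0$ and $\partial_i\lambda_i<0<\partial_j\lambda_i$ for $j\ne i$.
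- **(A2)** On $P$, $-\partial_ig_i>\sum_{j\ne i}|\partial_jg_i|$.
- **(A3)** Each firm's shocks are i.i.d. over time, with mean zero and a finite exponential moment.

The sign in (A2) records the concavity of revenue used in [1]. That paper also uses the following condition, which it treats as equivalent to (A2).

- **(A2′)** On $P$, $\sum_j\partial_j\lambda_i<0$.

Our counterexamples satisfy all four conditions.

For a map $H:P\to\mathbb R^F$, say that $y\in P$ *solves* $H$ if
$$H_i(y)(z_i-y_i)\le0\qquad\text{for all }z\in P\text{ and all }i.$$
This is the Karush–Kuhn–Tucker system with the multipliers eliminated. For any $\eta>0$ it is equivalent to $y=\Pi(y+\eta H(y))$. By Brouwer's theorem, every continuous $H$ has a solution.

Call $H$ *$\mu$-dominant* if $-\partial_iH_i-\sum_{j\ne i}|\partial_jH_i|\ge\mu>0$ on $P$ for all $i$. By (A2) and compactness, $g$ is $\mu$-dominant for some $\mu$. Its solutions are the Nash equilibria, and the Lemma below shows that there is only one, $p^*$.

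### The algorithm

The inputs are $x_0\in P$, an integer $I_0\ge1$ and a growth factor $v>1$. Put $I_n=\lfloor I_0v^n\rfloor$ and $\delta_n=I_n^{-1/4}$. Stage $n=0,1,\dots$ runs as follows.

1. There are $F+1$ blocks of $I_n$ periods each. Block $0$ posts $x_n$. Block $j\ge1$ posts $x_n$ with its $j$th coordinate raised by $\delta_n$.
2. Each firm fits an affine function $\hat\lambda_i$ to this stage's data by least squares. Its fitted marginal revenue is $\hat G_i(y)=\hat\lambda_i(y)+y_i\,\partial_i\hat\lambda_i$.
3. The next price $x_{n+1}$ is any solution of $\hat G$, chosen measurably. This is system (3) of [1].

Posted prices lie in $Q=P+[0,\delta_0]^F$. We take the demand functions to be $C^2$ on $Q$.

### Stability

Replacing each demand function by its tangent plane at $x$ gives the marginal revenues
$$G^x_i(y)=\lambda_i(x)+\nabla\lambda_i(x)\cdot(y-x)+y_i\,\partial_i\lambda_i(x).$$
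Note that $G^x(x)=g(x)$. Conditions (A1) and (A2′) imply

- **(D)** On $P$, $-2\partial_i\lambda_i>\sum_{j\ne i}|\partial_j\lambda_i|$.

Under (D), after decreasing $\mu$, every $G^x$ is $\mu$-dominant. So it has a unique solution $\Phi(x)$. The map $\Phi$ is one stage of CDL without estimation error. The missing hypothesis is:

- **(S)** For some norm $N$ and some $\gamma\in[0,1)$, we have $N(\Phi(x)-p^*)\le\gamma N(x-p^*)$ for all $x\in P$.

Propositions 2 and 3 of [1] together amount to asserting (S), but it does not follow from the assumptions.

### Constants

Let $L\ge1$ bound $p_i$, $|\partial_j^2\lambda_i|$, $\sum_j|\partial_jr_i|$ and $\sum_j|\partial_jg_i|$ on $Q$, and also $|\varepsilon_{it}|_4$. When (S) is used, scale $N$ and enlarge $L$ so that $\|\cdot\|\le N\le L\|\cdot\|$. The symbol $\lesssim$ hides a factor depending only on $L,\mu,\gamma,v,I_0$.

**Theorem A.** *Assume (A2) and (A3); a finite fourth moment suffices in (A3). Consider either of two cases.*

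- *(a) CDL is run unchanged, and (D) and (S) hold.*
- *(b) Step 3 is replaced by $x_{n+1}=\Pi(x_n+\eta\hat G(x_n))$ with $0<\eta\le1/L$. In this case put $\gamma=1-\eta\mu$.*

*If $\gamma v^{1/4}<1$, then there is a constant $K$ such that, for all $t$, $T$ and $i$,*
$$\mathbb E\|p_t-p^*\|^2\le KFt^{-1/2},\qquad\text{hence}\qquad \mathbb E\|p_t-p^*\|_2^2\le KF^2t^{-1/2},\tag{1}$$
$$\mathbb E\sum_{t\le T}|r_i(p_t)-r_i(p^*)|\le K\sqrt F\,T^{3/4}.\tag{2}$$
*If also $g(p^*)=0$, as at any interior equilibrium, then*
$$\mathbb E\sum_{t\le T}\Big[\max_{q\in[\ell_i,h_i]}r_i(q,p_{t,-i})-r_i(p_t)\Big]\le KF\sqrt T.\tag{3}$$
*In case (a), one can take $K\lesssim1$ for all sufficiently large $t$ and $T$, and $K\lesssim F^2$ for all $t$ and $T$. In case (b), one can take $K\lesssim1$ for all $t$ and $T$.*

The condition $g(p^*)=0$ is also used in [1, Section 3.3]. To tune $\eta$ and $v$ in case (b), one needs only an upper bound on $L$ and a lower bound on $\mu$.

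## 3. Proof of Theorem A

The following lemma is the classical largest-coordinate argument for diagonally dominant matrices (see Varah [6]), applied on a box.

**Lemma.** *Let $z$ solve a $\mu$-dominant map $H$, and let $y$ solve an arbitrary map $\tilde H$. Then*
$$\mu\|y-z\|\le\|\tilde H(y)-H(y)\|.$$

*Proof.* Assume $y\ne z$. Choose $i$ with $|y_i-z_i|=\|y-z\|$, and let $s$ be the sign of $y_i-z_i$. Since $y$ and $z$ are solutions, $sH_i(z)\le0\le s\tilde H_i(y)$. The mean value theorem and dominance now give
$$\mu\|y-z\|\le s\big(H_i(z)-H_i(y)\big)\le s\big(\tilde H_i(y)-H_i(y)\big).\qquad\square$$

**Step 1: the fitting error.** Fix a stage $n$. Write $\delta_n^2Z_{ij}$ for the average of firm $i$'s shocks in block $j$. Thus $Z_{ij}$ is a sum of $I_n$ independent centered variables divided by $\sqrt{I_n}$. Expanding its fourth power gives $\mathbb EZ_{ij}^4\le3L^4$.

The $F+1$ posted price vectors are affinely independent, so least squares interpolates the block averages. Each fitted slope is therefore a difference quotient. Put $U_{ij}=L+|Z_{ij}|+|Z_{i0}|$, so that $|U_{ij}|_4\le4L$. Taylor's theorem and $\delta_n\le1$ give
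$$|\partial_j\hat\lambda_i-\partial_j\lambda_i(x_n)|\le\delta_nU_{ij},\qquad|\hat\lambda_i(x_n)-\lambda_i(x_n)|\le\delta_nU_{ii}.$$
Hence, for every $y\in P$,
$$\|\hat G(y)-G^{x_n}(y)\|\le\delta_n\big(A_n+B_n\|y-x_n\|\big),\tag{4}$$
where $A_n=2L\max_iU_{ii}$ and $B_n=\max_i\sum_{j=1}^FU_{ij}$. Bounding the fourth power of a maximum by the sum of the fourth powers gives
$$|A_n|_4\lesssim F^{1/4},\qquad|B_n|_4\lesssim F^{5/4}.$$

**Step 2: one recursion.** In case (a), apply the Lemma with $H=G^{x_n}$ and $\tilde H=\hat G$. By (4), on every sample path,
$$\|x_{n+1}-\Phi(x_n)\|\le\mu^{-1}\delta_n\big(A_n+B_n\|x_{n+1}-x_n\|\big).\tag{5}$$
Put $X_n=v^{n/4}N(x_n-p^*)$ and $\theta=\gamma v^{1/4}<1$. Since $\delta_n\lesssim v^{-n/4}$, combining (S) with (5) gives
$$X_{n+1}\le\theta X_n+C\big(A_n+B_n\|x_{n+1}-x_n\|\big),\qquad C\lesssim1.\tag{6}$$

In case (b), take $N=\|\cdot\|$. The Jacobian of $x+\eta g(x)$ has absolute row sums at most $1-\eta\mu$. So $x\mapsto\Pi(x+\eta g(x))$ is a $\gamma$-contraction fixing $p^*$. Using (4) at $y=x_n$, we obtain (6) without the $B_n$ term.

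**Step 3: take moments.** We have $X_0\le L^2$ and $\|x_{n+1}-x_n\|\le L$. Apply Minkowski's inequality to (6) and sum the geometric series:
$$\sup_n|X_n|_4\lesssim F^{5/4}\ \text{ in case (a)},\qquad\sup_n|X_n|_4\lesssim F^{1/4}\ \text{ in case (b)}.$$
In particular, $\|x_{n+1}-x_n\|\to0$ in the norm $|\cdot|_4$. By Cauchy–Schwarz, the $B_n$ term of (6) tends to zero in the norm $|\cdot|_2$. Using (6) once more gives, in case (a) as well,
$$\limsup_n|X_n|_2\lesssim F^{1/4}.$$

If period $t$ lies in stage $n$, then $t\le(F+1)\sum_{k\le n}I_k\lesssim Fv^n$. Therefore
$$\|p_t-p^*\|\le\|x_n-p^*\|+\delta_n\lesssim(F/t)^{1/4}(X_n+1).$$
Squaring and taking expectations proves (1), with the stated constants.

**Step 4: revenue and regret.** Since $|r_i(p_t)-r_i(p^*)|\le L\|p_t-p^*\|$, summing the square root of (1) gives (2).

For (3), take $p\in Q$ and $q\in[\ell_i,h_i]$. Put $d=\|p-p^*\|$ and $s=|q-p_i^*|$. The function $g_i(\cdot,p^*_{-i})$ vanishes at $p_i^*$ and has slope at most $-\mu$ on $[\ell_i,h_i]$. It differs from $g_i(\cdot,p_{-i})$ by at most $Ld$. Integrating from $p_i^*$ to $q$ gives
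$$r_i(q,p_{-i})-r_i(p_i^*,p_{-i})\le Lds-\tfrac12\mu s^2\le\frac{L^2d^2}{2\mu}.$$
Also $r_i(p_i^*,p_{-i})-r_i(p)\le Ld^2$, because $|g_i|\le Ld$ between these two points. So the regret in period $t$ is $\lesssim\|p_t-p^*\|^2$, and summing (1) gives (3). $\blacksquare$

The contraction-plus-error scheme goes back to [2]. The update in case (b) is a batched form of the Kiefer–Wolfowitz method [7].

## 4. The added conditions cannot be dropped

**Proposition B.** *Let $F=2$, $P=[8,10]^2$, and*
$$\lambda_i(p)=31-(p_i-7)^2+p_j,\qquad\{i,j\}=\{1,2\}.$$
*Let the shocks be independent centered Gaussians of any variance $\sigma^2>0$. Then (A1), (A2), (A2′) and (A3) hold, and $p^*=(9,9)$.*

*For every choice of $x_0$, $I_0$ and $v$, with positive probability the CDL iterates $x_1,x_2,\dots$ alternate forever between $(10,10)$ and $(8,8)$. Consequently, Theorems 1, 2 and 3 of [1] all fail.*

*Proof.* On $Q\subset[8,11]^2$ we have $\lambda_i\ge23$, $\partial_i\lambda_i\le-2$ and $\partial_j\lambda_i=1$. Moreover,
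$$g_i=-3p_i^2+28p_i-18+p_j,\qquad\partial_ig_i\le-20,\qquad\partial_jg_i=1,$$
and $g(9,9)=0$. This verifies the assumptions and identifies $p^*$.

At $x_n=(a,a)$, the fit without noise is
$$\hat G_i(y)=31-(a-7)^2+y_j-\big(2(a-7)+\delta_n\big)(2y_i-a).$$
Since $0\le\delta_n\le1$, for all $y\in P$ this satisfies
$$\hat G_i(y)\ge30+8-3\cdot12=2\quad\text{if }a=8,$$
$$\hat G_i(y)\le22+10-6\cdot6=-4\quad\text{if }a=10.$$

Let $\zeta_n=\delta_n\max|Z_{ik}|$, where the maximum is over the six shock averages of stage $n$. Noise changes $\hat\lambda_i(x_n)$ by at most $\zeta_n$ and each slope by at most $2\zeta_n$. So it changes $\hat G_i(y)$ by at most $(1+8+20)\zeta_n=29\zeta_n$.

On the event $E_n=\{\zeta_n\le1/15\}$, the two signs above are preserved throughout $P$. Step 3 then has a unique solution, and it sends each of $(8,8)$ and $(10,10)$ to the other.

The events $E_n$ are independent, and each has positive probability. Chebyshev's inequality gives $\mathbb P(E_n^c)\le1350\,\sigma^2\delta_n^2$, which is summable. Hence $\bigcap_{n\ge1}E_n$ has positive probability.

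Independently, and with positive probability, the six shock averages of stage $0$ are all close to one large constant. Then both coordinates of $\hat G$ are positive on $P$, so $x_1=(10,10)$. This proves the cycling claim.

On the cycling event, $\|p_t-p^*\|\ge1$ in every period after stage $0$. In the unperturbed blocks, which fill a third of each stage, a firm earns $304$ or $320$. Its equilibrium revenue is $324$, and switching to price $9$ would earn it $315$ or $333$ respectively. Regret is nonnegative in every period on every path, because $g_i<0$ when $p_i\ge10$. So the expected revenue difference and the expected regret both grow linearly in $T$. $\square$

The same computation with $\delta_n=0$ shows that $\Phi$ swaps the two corners, so (S) fails in every norm. The gap in [1] is that its contraction argument treats the tangent coefficients as fixed, although they change with the base point.

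**The restriction on $v$.** Take $\lambda_i=\exp(-p_i+p_j/4)$ on $P=[\frac12,\frac32]^2$. Then $g_i=(1-p_i)\lambda_i$, conditions (A1), (A2) and (A2′) hold, and $p^*=(1,1)$.

Solving $G^x(y)=0$ shows that $y-p^*$ is a linear function of $x-p^*$. It has eigenvalue $3/7$ on $(1,1)$ and eigenvalue $5/9$ on $(1,-1)$, and its absolute row sums are $5/9$. So $y\in P$, hence $y=\Phi(x)$, and (S) holds with $\gamma=5/9$.

Start at $x_0=(\frac32,\frac12)$, and let $u_n$ be the first coordinate of $x_n$ minus the second. By (5), $|\mathbb Eu_{n+1}-\gamma\,\mathbb Eu_n|\le C'\delta_n$, with $C'$ independent of $I_0$. If $\gamma v^{1/4}>1$ and $I_0$ is large, then
$$\gamma^{-n}\,\mathbb Eu_n\ge1-C'\sum_{k\ge0}\gamma^{-k-1}\delta_k\ge\tfrac12.$$
Thus $\mathbb E\|x_n-p^*\|^2\ge\gamma^{2n}/16$. Since $x_n$ is posted at times of order $v^n$, the rate $t^{-1/2}$ fails. The threshold $v=\gamma^{-4}$ is therefore sharp.

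**The condition $g(p^*)=0$.** Use the demand of Proposition B on $P=[10,11]^2$. Every $G_i^x$ is negative on $P$, so $\Phi\equiv p^*=(10,10)$ and (S) holds. However, $g_i\le-26$ on $Q$. Each period in which firm $i$ experiments costs it at least $26\delta_n$. Its regret is therefore at least of order $T^{3/4}$.

## 5. Stability of the standard demand families

This section is not needed for Theorem A. It shows that case (a) covers every demand family listed in [1]. All coefficients $\beta$ below are positive.

**Proposition C.** *Under (A1), (A2) and (A2′), condition (S) holds for each of the following families.*

- *Linear: $\lambda_i=\alpha_i-\beta_{ii}p_i+\sum_{j\ne i}\beta_{ij}p_j$.*
- *Exponential: $\lambda_i=\exp\big(\alpha_i-\beta_{ii}p_i+\sum_{j\ne i}\beta_{ij}p_j\big)$.*
- *Logit: $\lambda_i=a_i/(1+\sum_ja_j)$, where $a_i=\exp(\alpha_i-\beta_ip_i)<1$ on $P$, as in [1].*
- *Semi-log: $\lambda_i=\alpha_i-\beta_{ii}\log p_i+\sum_{j\ne i}\beta_{ij}\log p_j$, with all $\ell_i>0$.*

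*Hence unmodified CDL satisfies (1) for all $v>1$ in the linear case. In the other cases it satisfies (1) for all $v>1$ sufficiently close to $1$.*

*Proof.* Write $y=\Phi(x)$, $e=x-p^*$, $e'=y-p^*$ and $\Delta=y-x$.

**Linear demand.** Here $G^x=g$, so $\Phi\equiv p^*$ and $\gamma=0$. Also (D) coincides with (A2), so (A2′) is not needed.

**A general identity.** Put $m_i=-\lambda_i/\partial_i\lambda_i$ and $k=m(x)-m(p^*)$. Define $W_{ij}=-\partial_j\lambda_i(x)/\partial_i\lambda_i(x)$ for $j\ne i$, with $W_{ii}=0$, and let $w_i=\sum_jW_{ij}$. Rescaling the coordinates of a map by positive factors does not change its solutions. Therefore
$$y=\Pi\big(\tfrac12(x+m(x)+W\Delta)\big),\qquad p^*=\Pi\big(\tfrac12(p^*+m(p^*))\big).$$
Subtracting, there are numbers $\tau_j\in[0,\frac12]$ with
$$e_j'=\tau_j\big(e_j+k_j+(W\Delta)_j\big).\tag{7}$$
Let $M=\max(\|e\|,\|W\Delta\|)$. Since $\Delta_j=-(1-\tau_j)e_j+\tau_j(W\Delta)_j+\tau_jk_j$, we get
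$$|(W\Delta)_i|\le w_iM+\tfrac12\sum_jW_{ij}|k_j|.\tag{8}$$
It now suffices to prove that $\|e+k\|\le\|e\|$ and that $\|W\Delta\|\le cM$ for a fixed $c<1$. Indeed, the second bound forces $M=\|e\|$, and (7) then gives (S) with $\gamma=(1+c)/2$.

**Exponential demand.** Here $m$ is constant, so $k=0$. By (8) we can take $c=\max_i\sum_{j\ne i}\beta_{ij}/\beta_{ii}$, which is less than $1$ by (A2′).

**Logit demand.** Changing price units does not affect $\Phi$ or $p^*$, so assume $\beta_i=1$. This amounts to choosing a weighted maximum norm for $N$. Let $\bar a<1$ bound all $a_i$ on $P$. Direct calculation gives
$$m_i=1+o_i,\qquad o_i=\frac{a_i}{1+\sum_{j\ne i}a_j},\qquad W_{ij}=(1-w_i)a_j(x)\ \ (j\ne i),\qquad1-w_i\ge\frac1F.$$
Since $a_i\le1$, we have $o_i\le a_i/\sum_ja_j$, and so $\sum_io_i\le1$. Also $\partial_im_i=-o_i$ and $\sum_{j\ne i}|\partial_jm_i|\le o_i$. Integrating along the segment from $p^*$ to $x$ gives
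$$\|e+k\|\le\|e\|,\qquad\sum_j|k_j|\le2\|e\|.$$
The right side of (8) is therefore at most $\big(w_i+(1-w_i)\bar a\big)M$. Take $c=1-(1-\bar a)/F$.

**Semi-log demand.** Here $g_i=\lambda_i-\beta_{ii}$. Put $V_{ij}=\beta_{ij}/\beta_{ii}$ for $j\ne i$, with $V_{ii}=0$. Condition (A2) says that
$$c:=\max_i\,h_i\sum_jV_{ij}/\ell_j<1.$$
Let $u_j=\log(x_j/p_j^*)$ and $\phi_j=u_j+\Delta_j/x_j$. Then $G_i^x(y)-g_i(p^*)=\beta_{ii}\big((V\phi)_i+u_i-2\phi_i\big)$. Since $y$ solves $G^x$ and $p^*$ solves $g$,
$$e_i'\big((V\phi)_i+u_i-2\phi_i\big)\ge0\qquad\text{for all }i.\tag{9}$$

Now put $M=\max(\|e\|,\|e'\|)$ and $R=\max_j\ell_j|\phi_j|$, so that $|(V\phi)_i|\le cR/h_i$. We claim that $R\le M$. Take $j$ attaining $R$. There are three cases.

- If $\phi_j\le0$, concavity of the logarithm gives $\phi_j\ge\log(y_j/p_j^*)\ge-M/\ell_j$.
- If $\phi_j>0$ and $e_j'>0$, then (9) gives $2\phi_j\le u_j+cR/h_j\le u_j+\phi_j$. So $\phi_j\le u_j\le M/\ell_j$.
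- If $\phi_j>0$ and $e_j'\le0$, then $\phi_j\le u_j-e_j/x_j\le M/\ell_j$. The last step holds because $u_j$ and $e_j/x_j$ have the same sign and are each at most $M/\ell_j$ in absolute value.

This proves the claim.

We may assume $e'\ne0$. Choose $i$ with $|e_i'|=\|e'\|$. By the mean value theorem, $x_iu_i=\rho e_i$ with $\rho\ge x_i/h_i$, and $\rho\le1$ if $e_i\le0$. If $e_i>0$, then $g_i(p^*)\le0$, so
$$0\le\lambda_i(x_i,p_{-i}^*)=\lambda_i(p^*)-\beta_{ii}u_i\le\beta_{ii}(1-u_i).$$
In that case $u_i\le1$, and $\rho=u_i/(1-\exp(-u_i))\le1+u_i\le2$. So $\rho\le2$ always.

Finally, $x_i(2\phi_i-u_i)=2e_i'-(2-\rho)e_i$. Thus (9) gives
$$2\|e'\|\le(2-\rho)M+cM\frac{x_i}{h_i}\le\Big(2-(1-c)\frac{\ell_i}{h_i}\Big)M.$$
This forces $M=\|e\|$, and (S) holds with $\gamma=1-\frac12(1-c)\min_i\ell_i/h_i$. $\square$

**A nonparametric criterion.** Suppose that $p\mapsto p+m(p)$ is $\kappa$-Lipschitz, and that $w_i\le w$ for all $i$ and $x$. Then (7) gives
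$$2\|e'\|\le\kappa\|e\|+w\big(\|e\|+\|e'\|\big).$$
So (S) holds with $\gamma=(\kappa+w)/(2-w)$ whenever $\kappa+2w<2$. For one firm, $w=0$ and $(p+m)'=\lambda\lambda''/(\lambda')^2$, and the criterion is the curvature condition of Besbes and Zeevi.
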